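\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainapplication}{Main Application}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Coloured posets over an arbitrary base]{The Leray-Serre spectral
sequence for coloured posets over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

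\begin{abstract}
Everitt and Turner constructed a Leray-Serre spectral sequence for bundles of
coloured posets over a finite, specially admissible base, and asked whether it
exists more generally. We show that it exists over every base. We then
characterise the maps of posets, bundles or not, that have such a spectral
sequence, and determine for each base which differentials can be non-zero. For
the associated spectral sequence in Khovanov homology we find the optimal bound
on the length of a differential, and prove that collapse at the second page for
all alternating diagrams is equivalent to the coefficients having
characteristic two.
\end{abstract}

\maketitle

\section*{Introduction}

A coloured poset is a poset with a greatest element, together with a functor
from it to modules over a ring $R$. Everitt and Turner \cite{ET09} introduced a
homology for these objects which, on a Boolean lattice, is the homology of
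Khovanov's cube \cite{Kh}. In \cite{ET12} they studied families of coloured
posets parametrized by a base $B$, and built a spectral sequence computing the
homology of the total poset from that of the base and the fibres. Their proof
cuts $B$ repeatedly into two pieces, so $B$ has to be finite and to satisfy a
recursive condition called special admissibility. Even a chain of three
elements fails this condition. They leave open in \cite[\S5]{ET12} whether the
theorem holds without it.

We show that no condition on the base is needed. This raises two further
questions: whether one needs a bundle at all, and how long the spectral
sequence can run. Both have exact answers. Write $\dim B$ for the supremum of
the degrees in which a colouring of $B$ has non-zero homology. The following is
proved as Theorems \ref{thm:main}, \ref{thm:criterion} and \ref{thm:length}.

\begin{maintheorem}
Let $B$ be any poset with a greatest element, finite or infinite.
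\begin{enumerate}
\item Every bundle $\xi$ of coloured posets over $B$, with total coloured poset
$(E,\cF)$, has a spectral sequence
\[
E^2_{p,q}=H_p(B,\cH^{\fib}_q(\xi))\Longrightarrow H_{p+q}(E,\cF).
\]
The comparison map $\phi$ of Everitt and Turner is always a chain homotopy
equivalence, naturally in the colouring.
\item Let $\pi\colon E\to B$ be a poset map whose fibres $E_x$ have greatest
elements $1_x$, increasing with $x$. A spectral sequence of this shape exists
for every colouring of $E$, and over every subposet of $B$ with a greatest
element, if and only if for all $b<x$ and $y\in E_b$ the poset
$\{z\in E_x\setminus 1_x\mid y\leq z\}$ is empty when $y=1_b$ and $R$-acyclic
otherwise.
\item For $r\geq2$, some bundle over $B$ has $d^r\neq0$ if and only if
$r\leq\dim B$.
\end{enumerate}
\end{maintheorem}

The motivating example comes from a link diagram whose crossings are divided
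into $k$ fixed and $\ell$ free ones. Resolving the free crossings gives a cube
of diagrams, and \cite[\S6]{ET12} obtains a spectral sequence from their
Khovanov homologies to that of the original diagram. We prove the following as
Theorems \ref{thm:khlength} and \ref{thm:alt}.

\begin{mainapplication}
Take coefficients in a non-zero commutative ring $R$.
\begin{enumerate}
\item For $r\geq 2$, some diagram with $k$ fixed and $\ell$ free crossings has
$d^r\neq0$ if and only if $r\leq\min(\ell,k+1)$. The diagram can be chosen to
represent the unknot.
\item The spectral sequence collapses at $E^2$ for every alternating diagram
and every choice of fixed crossings if and only if $2=0$ in $R$.
\end{enumerate}
\end{mainapplication}

The closest later work that we know of is Hurmuzov's \cite{Hu}, which carries
the argument of \cite{ET12} over to sheaf cohomology, for finite recursively
admissible bases. For the ordinary (co)homology of categories, spectral
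sequences over arbitrary bases are classical: see Gabriel and Zisman
\cite[Appendix II]{GZ} and Thomason \cite{Th}, and for later developments
\cite{PR,GNT}. Coloured poset homology is a relative theory, and the bare
existence statement in part (1) of the Main Theorem could also be derived by
adapting those results to pairs. We argue directly, by the method of acyclic
models of Eilenberg and Mac Lane \cite{EM}. This gives the statement about
$\phi$ and leads to part (2). The criterion in (2) is a relative, homological
counterpart of the hypotheses in Quillen's Theorem A \cite{Qu} and in
Grothendieck's theory of smooth and proper functors \cite{Ma}. The argument for
alternating diagrams combines Shumakovitch's mod $2$ operator \cite{Sh} with an
induction modelled on Lee's proof that alternating links are thin \cite{Lee}.

We recall the definitions in \S\ref{sec:bundles}. In \S\ref{sec:models} we
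describe the bicomplex of a bundle and prove the comparison lemma on which the
paper rests. The three parts of the Main Theorem occupy
\S\S\ref{sec:main}--\ref{sec:length}, and \S\ref{sec:knots} deals with Khovanov
homology.

\section{Coloured posets and their bundles}\label{sec:bundles}

Throughout, $R$ is a commutative ring with $1\neq0$. A \emph{poset with $1$} is
a poset $P$ with a greatest element $1$. (This is how the ``unique maximal
element'' of \cite{ET12} must be read for infinite posets, since the
differential below uses $x\leq1$ for all $x$.) A \emph{colouring} of $P$ is a
covariant functor $\cF$ from $P$ to $R$-modules, and maps of colourings are
natural transformations. A \emph{morphism} of coloured posets
$(P,\cF)\to(P',\cF')$ consists of a poset map $f$ with $f^{-1}(1)=\{1\}$ and a
natural transformation $\tau\colon\cF\to\cF'f$.

The complex $\cS_*(P,\cF)$ has $\cS_0=\cF(1)$ and, for $n>0$,
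\[
\cS_n(P,\cF)=\bigoplus_{x_1\leq\cdots\leq x_n<1}\cF(x_1).
\]
Its differential is given by $d(\lambda x)=\cF(x\leq1)(\lambda)$ and, for $n>1$,
\[
d(\lambda x_1\cdots x_n)=\cF(x_1\leq x_2)(\lambda)\,x_2\cdots x_n
-\sum_{i=2}^n(-1)^i\lambda\, x_1\cdots\wh{x}_i\cdots x_n.
\]
It is functorial for morphisms of coloured posets, and its homology is
$H_*(P,\cF)$. The strictly increasing sequences span a subcomplex
$\cC_*(P,\cF)$ with the same homology. Both complexes are exact in $\cF$ and
commute with direct sums.

We write $\wt H_*(Q)$ for the reduced homology, with coefficients in $R$, of
the order complex of a poset $Q$. Thus $\wt H_{-1}(Q)$ is $R$ if $Q$ is empty
and zero otherwise. Call $Q$ \emph{$R$-acyclic} if $\wt H_*(Q)=0$. A poset with
a least element is $R$-acyclic.

If $U\subseteq P$ is non-empty and upward closed, let $R_U$ be the colouring
that is $R$ on $U$, with identity maps, and zero elsewhere. For
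$U=\{z\mid y\leq z\}$ we write $R_y$. Maps $R_y\to\cF$ correspond to elements
of $\cF(y)$. A direct sum of colourings $R_y$ is called \emph{free}, and every
colouring has a resolution by free ones.

\begin{lemma}\label{lem:upset}
Both $\cS_*(P,R_U)$ and $\cC_*(P,R_U)$ have homology
$\wt H_{n-1}(U\setminus1)$ in degree $n$. In particular, for the colouring
$R_y$ they are acyclic if $y\neq1$, and equal to $R$ in degree $0$ if $y=1$.
\end{lemma}

\begin{proof}
They are the unnormalised and normalised augmented chain complexes of the nerve
of $U\setminus1$, shifted by one degree.
\end{proof}

A \emph{bundle} over a poset $B$ with $1$ is a functor $\xi$ from $B$ to
coloured posets. We write $\xi(x)=(E_x,\cF_x)$, with greatest element $1_x$,
and $\xi(x\leq x')=(f_x^{x'},\tau_x^{x'})$. The \emph{total poset} $E$ is the
disjoint union of the $E_x$. For $y\in E_x$ and $y'\in E_{x'}$ we have
$y\leq y'$ when $x\leq x'$ and $f_x^{x'}(y)\leq y'$. It is coloured by
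\[
\cF(y)=\cF_x(y),\qquad
\cF(y\leq y')=\cF_{x'}(f_x^{x'}(y)\leq y')\circ(\tau_x^{x'})_y.
\]

The colouring can be varied while the posets and poset maps are kept fixed. Any
colouring $\cG$ of $E$ gives a bundle $\xi_\cG$, with fibres $(E_x,\cG)$, the
same maps $f_x^{x'}$, and $(\tau_x^{x'})_y=\cG(y\leq f_x^{x'}(y))$. This is
functorial in $\cG$, and $\xi_\cF=\xi$. In particular, a colouring of a product
$B\times P$ gives a bundle over $B$ with fibre poset $P$.

\section{A bicomplex and a comparison lemma}\label{sec:models}

Let $W_*$ be a non-negatively graded chain complex of colourings of $B$. The
modules $\cC_p(B,W_q)$ form a bicomplex, where as in \cite{ET12} we multiply
the vertical differential by $(-1)^{p+q}$. Since $\cC_p(B,-)$ is exact, taking
vertical homology first gives a first quadrant spectral sequence
\begin{equation}\label{eq:hyper}
E^2_{p,q}(W)=H_p(B,H_q(W))\Longrightarrow
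H_{p+q}(\operatorname{Tot}\cC_*(B,W_*)),
\end{equation}
with $d^r$ of bidegree $(-r,r-1)$. It is additive in $W$, and a
quasi-isomorphism $W\to W'$ induces an isomorphism from $E^1$ onwards.

For a bundle $\xi$ we take $W_*(x)=\cS_*(E_x,\cF_x)$. Then $H_q(W)$ is the
colouring $\cH^{\fib}_q(\xi)$ of $B$ by the homology of the fibres, and we
write $\cT_*(\xi)$ for the total complex. To compare it with $\cS_*(E,\cF)$ we
regard both complexes as functors of the colouring.

\begin{definition}
A \emph{standard complex} on $P$ is a functor $K$ from colourings of $P$ to
non-negatively graded chain complexes such that, as functors of $\cF$,
\[
K_0(\cF)=\cF(1),\qquad K_n(\cF)=\bigoplus_{i\in I_n}\cF(y_i)\quad(n>0),
\]
for some families $(y_i)_{i\in I_n}$ in $P\setminus1$. It is a \emph{model} if
$K(R_y)$ is acyclic for every $y\neq1$.
\end{definition}

\begin{lemma}\label{lem:compare}
Let $K$ and $L$ be models on $P$. There is a natural chain map $K\to L$ that is
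the identity in degree $0$, and every such map is a natural chain homotopy
equivalence.
\end{lemma}

\begin{proof}
By Yoneda's lemma, a natural map $\cF(y)\to L_m(\cF)$ is determined by the
image of $1\in R_y(y)$, which may be any element of $L_m(R_y)$. For
$i\in I_n$, let $e_i\in K_n(R_{y_i})$ be the generator of the $i$-th summand.
A natural map $K_n\to L_m$ is thus specified by arbitrary values on the $e_i$.

Suppose that a natural chain map $\psi$ has been defined in degrees less than
$n$, where $n\geq1$. Then $\psi(de_i)$ is a cycle in the acyclic complex
$L(R_{y_i})$, and we choose $\psi(e_i)$ with this boundary. This proves
existence.

Now let $\psi,\psi'$ be two such maps. Put $h_0=0$, and suppose that
$\psi-\psi'=dh+hd$ in degrees less than $n$. Then $(\psi-\psi'-hd)(e_i)$ is a
cycle in $L(R_{y_i})$, and we choose $h(e_i)$ with this boundary. So $\psi$ and
$\psi'$ are naturally homotopic. Finally, choose such a map $L\to K$ as well,
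and apply this uniqueness to the two composites and the identity maps.
\end{proof}

\begin{example}\label{ex:cube}
By Lemma \ref{lem:upset}, $\cS_*(P,-)$ and $\cC_*(P,-)$ are models. On the
Boolean lattice $\bB_N$ of subsets of $\{1,\dots,N\}$ there is also the cube
complex, which has $\bigoplus_{|\alpha|=N-n}\cF(\alpha)$ in degree $n$. Its
value on $R_\alpha$ is the tensor product of $N-|\alpha|$ copies of the complex
$R\xrightarrow{1}R$, so it too is a model. Lemma \ref{lem:compare} therefore
recovers the main theorem of \cite{ET09}, with a natural homotopy equivalence.
For a related description of the cube complex by derived functors see
\cite{ET14}.
\end{example}

\section{The spectral sequence over an arbitrary base}\label{sec:main}

In \cite[\S5]{ET12} a map $\phi\colon\cT_*(\xi)\to\cS_*(E,\cF)$ is defined by a
signed sum over the paths in a grid. It is the identity in degree $0$ and is a
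chain map for every base \cite[Proposition 5.2]{ET12}. It leaves the
coefficient of each generator unchanged up to sign, so it is natural in the
colouring of $E$. Only the second sentence of the next theorem uses these facts.

\begin{theorem}\label{thm:main}
Let $\xi$ be a bundle over any poset $B$ with $1$, with total coloured poset
$(E,\cF)$. Then $\cT_*(\xi)$ and $\cS_*(E,\cF)$ are chain homotopy equivalent,
naturally in the colouring of $E$. The map $\phi$ is such an equivalence.
Consequently there is a first quadrant spectral sequence
\[
E^2_{p,q}=H_p(B,\cH^{\fib}_q(\xi))\Longrightarrow H_{p+q}(E,\cF).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:compare} and \eqref{eq:hyper}, it suffices to show that
$\cG\mapsto\cT_*(\xi_\cG)$ is a model on $E$.

In bidegree $(p,q)$ with $q>0$ the summands are modules $\cG(y)$ with $y$ not
the greatest element of its fibre. For $q=0$ and $p>0$ they are modules
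$\cG(1_x)$ with $x\neq1_B$. In bidegree $(0,0)$ we have $\cG(1_E)$. So the
complex is standard.

Let $y\in E_b$ with $y\neq1_E$. By the definition of the order on $E$, the
restriction of $R_y$ to $E_x$ is $R_{f_b^x(y)}$ if $b\leq x$, and is zero
otherwise. There are two cases.

If $y\neq1_b$, then $f_b^x(y)\neq1_x$ for all $x\geq b$. By Lemma
\ref{lem:upset} every complex $\cS_*(E_x,R_y)$ is acyclic, and hence so is the
total complex.

If $y=1_b$, then $b\neq1_B$, and $f_b^x(y)=1_x$ for all $x\geq b$. The complex
of colourings $x\mapsto\cS_*(E_x,R_y)$ is then just the colouring $R_b$ of $B$,
placed in degree $0$. The total complex is $\cC_*(B,R_b)$, which is acyclic by
Lemma \ref{lem:upset}.
\end{proof}

\section{Maps that are not bundles}\label{sec:criterion}

Let $\pi\colon E\to B$ be a poset map, where $B$ has a $1$. Put
$E_x=\pi^{-1}(x)$ and $E_A=\pi^{-1}(A)$. For the homology of $E_A$ to be
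defined whenever $A\subseteq B$ is a subposet with a greatest element, it is
necessary and sufficient that
\begin{equation}\label{eq:top}
\text{each $E_x$ has a greatest element $1_x$, and $1_b\leq1_x$ whenever
$b\leq x$.}
\end{equation}
We assume \eqref{eq:top} in this section.

\begin{definition}
Let $A\subseteq B$ be a subposet with a greatest element. We say that $\pi$ is
\emph{Leray-Serre over $A$} if, for every colouring $\cF$ of $E$, there are
colourings $\cH_q$ of $A$ with $\cH_q(x)\cong H_q(E_x,\cF)$ for all $x\in A$,
and a first quadrant homology spectral sequence
\[
E^2_{p,q}=H_p(A,\cH_q)\Longrightarrow H_{p+q}(E_A,\cF).
\]
\end{definition}

The definition asks for no naturality, and does not prescribe the maps in
$\cH_q$ or the construction of the spectral sequence. For $b<x$ and $y\in E_b$
put
\[
J(y,x)=\{z\in E_x\setminus1_x\mid y\leq z\}.
\]
Since $y\leq1_x$, Lemma \ref{lem:upset} gives
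\begin{equation}\label{eq:J}
H_q(E_x,R_y)=\wt H_{q-1}(J(y,x)).
\end{equation}

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ is Leray-Serre over every subposet of $B$ with a greatest
element.
\item[(b)] $\pi$ is Leray-Serre over every two-element chain in $B$.
\item[(c)] For all $b<x$ and $y\in E_b$, the poset $J(y,x)$ is empty if $y=1_b$
and is $R$-acyclic otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b), and take $A=\{b<x\}$ and $\cF=R_y$ with
$y\in E_b$. As $y\neq1_x$, we have $H_*(E_A,R_y)=0$. The $E^2$-page consists of
the cokernels of the maps $\cH_q(b)\to\cH_q(x)$ in column $0$ and their kernels
in column $1$. There is no room for differentials, so these maps are
isomorphisms. By \eqref{eq:J},
\[
\wt H_{q-1}(J(y,x))\cong H_q(E_b,R_y)\quad\text{for all }q\geq0.
\]
If $y\neq1_b$, the right hand side vanishes and $J(y,x)$ is $R$-acyclic. If
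$y=1_b$, it is $R$ for $q=0$, so $J(y,x)$ is empty. This proves (c).

Assume (c). This condition passes to subposets of the base, so it is enough to
treat $A=B$. We enlarge the fibres so as to obtain a bundle. Let
$E^\circ=E\setminus\{1_x\mid x\in B\}$, and consider the subposets
\[
\wh E_x=\{z\in E^\circ\mid\pi(z)\leq x\}\cup\{1_x\}
\]
of $E$. The greatest element of $\wh E_x$ is $1_x$. For $x\leq x'$, let
$g\colon\wh E_x\to\wh E_{x'}$ send $1_x$ to $1_{x'}$ and fix all other
elements. This is a poset map, only $1_x$ is sent to $1_{x'}$, and
$z\leq g(z)$ in $E$. A colouring $\cF$ of $E$ therefore gives a bundle
$\wh\xi_\cF$ over $B$, with fibres $(\wh E_x,\cF)$ and
$\tau_z=\cF(z\leq g(z))$.

We claim that $\cF\mapsto\cT_*(\wh\xi_\cF)$ is a model on $E$. It is standard,
because its summands in positive degrees have the form $\cF(z)$ with
$z\in E^\circ$, or $\cF(1_x)$ with $x\neq1_B$. Let $y\in E_b$ with $y\neq1_E$.
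The restriction of $R_y$ to $\wh E_x$ is zero unless $b\leq x$. If
$y\in E^\circ$ and $b\leq x$, then $y\in\wh E_x\setminus1_x$, so
$\cS_*(\wh E_x,R_y)$ is acyclic. Hence the total complex is acyclic in this
case. If $y=1_b$, then by (c) no element of $E^\circ$ lies above $y$. The
complex of colourings $x\mapsto\cS_*(\wh E_x,R_y)$ is then $R_b$ in degree $0$,
and the total complex is the acyclic complex $\cC_*(B,R_b)$. This proves the
claim. Lemma \ref{lem:compare} and \eqref{eq:hyper} now give a spectral
sequence
\[
E^2_{p,q}=H_p(B,\cH^{\fib}_q(\wh\xi_\cF))\Longrightarrow H_{p+q}(E,\cF).
\]

It remains to compare $\wh E_x$ with $E_x$. Restricting colourings from
$\wh E_x$ to $E_x$ makes $\cS_*(E_x,-)$ a standard complex on $\wh E_x$. Let
$y\in\wh E_x\setminus1_x$. Then $\cS_*(E_x,R_y)$ is acyclic, by Lemma
\ref{lem:upset} if $\pi(y)=x$, and by \eqref{eq:J} and (c) if $\pi(y)<x$. So
this complex is a model. By Lemma \ref{lem:compare}, the inclusion
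$\cS_*(E_x,\cF)\to\cS_*(\wh E_x,\cF)$ is a homotopy equivalence. We may
therefore take $\cH_q=\cH^{\fib}_q(\wh\xi_\cF)$.
\end{proof}

\begin{remark}
The projection of a bundle $\xi$ satisfies (c), since $J(y,x)$ is empty for
$y=1_b$ and has least element $f_b^x(y)$ otherwise. The maps
$z\mapsto f_{\pi(z)}^x(z)$ then give a morphism of bundles $\wh\xi_\cF\to\xi$
that is left inverse to each inclusion $E_x\subseteq\wh E_x$. So the spectral
sequence just constructed agrees with that of Theorem \ref{thm:main}.
\end{remark}

\begin{example}
Let $B=\{0<1\}$ and let $Q$ be any poset. Take $E_0=\{y<1_0\}$, and let $E_1$
be $Q$ with a greatest element $1_1$ adjoined. Place $y$ below all of $E_1$,
and $1_0$ below $1_1$ only. Then $J(y,1)=Q$ and $J(1_0,1)=\varnothing$. The map
$E\to B$ comes from a bundle only if $Q$ has a least element, but it is
Leray-Serre over $B$ precisely when $Q$ is $R$-acyclic. If $Q$ is the poset of
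non-empty faces of a triangulated real projective plane, this happens precisely
when $2$ is invertible in $R$.
\end{example}

\section{The higher differentials}\label{sec:length}

For a poset $P$ with $1$, define
\[
\dim P=\sup\{p\mid H_p(P,\cF)\neq0\text{ for some colouring }\cF\}.
\]
If $0\to M'\to X\to M\to0$ is exact with $X$ free, then Lemma \ref{lem:upset}
gives $H_p(P,M)\cong H_{p-1}(P,M')$ for $p\geq2$. So every integer $p$ with
$1\leq p\leq\dim P$ occurs as a degree of non-zero homology.

\begin{example}
Example \ref{ex:cube} shows that $\dim\bB_N=N$. If $R$ is a field and $P$ is
finite with more than one element, then
\[
\dim P=\max\{p\mid\wt H_{p-2}((x,1))\neq0\text{ for some }x<1\},
\]
where $(x,1)$ is the open interval. Indeed, every colouring has a finite
filtration whose quotients are each supported at one element. A quotient
supported at $1$ has homology only in degree $0$. For the colouring that is $R$
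at $x<1$ and zero elsewhere, $\cC_*$ is the augmented chain complex of $(x,1)$,
shifted by two degrees.
\end{example}

\begin{theorem}\label{thm:length}
Let $B$ be a poset with $1$ and let $r\geq2$.
\begin{enumerate}
\item If a bundle over $B$ has $d^r\neq0$, then $r\leq\dim B$ and
$r\leq1+\sup_x\dim E_x$.
\item If $r\leq\dim B$, there is a bundle over $B$, with all fibre posets equal
to $\bB_{r-1}$, that has $d^r\neq0$.
\item If $R$ is a field and $P$ is any poset with $1$ such that
$r\leq\min(\dim B,1+\dim P)$, there is a bundle over $B$, with all fibre posets
equal to $P$, that has $d^r\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from the bidegree of $d^r$.

For the other parts put $n=r-1$. Choose a colouring $M$ of $B$ with
$H_r(B,M)\neq0$, and let $X=(X_n\to\cdots\to X_0)$ be the first $n+1$ terms of
a free resolution of $M$. We first show that $d^r\neq0$ in the spectral
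sequence \eqref{eq:hyper} of $X$. The $E^2$-page lies in rows $0$ and $n$, and
$E^2_{r,0}=H_r(B,M)\neq0$. Each $\cC_*(B,X_q)$ has homology only in degree $0$,
so the total complex has no homology above degree $n$. Hence $E^2_{r,0}$ does
not survive. The only differential that can affect it is
$d^r\colon E^r_{r,0}\to E^r_{0,n}$, which is therefore non-zero.

It now suffices to colour the appropriate product so that the complex of fibres
is quasi-isomorphic, as a complex of colourings of $B$, to one having $X$ as a
direct summand.

For (2), let $\alpha_i=\{i+1,\dots,n\}\in\bB_n$ for $0\leq i\leq n$. Colour
$B\times\{\alpha_i\}$ by $X_i$, and the rest of $B\times\bB_n$ by zero. Use the
differential of $X$ along $\alpha_i<\alpha_{i-1}$, and zero along every other
strict inclusion in $\bB_n$. This is a functor because $d^2=0$ in $X$. Up to
signs, the cube complex of the fibre over $x$ is $X(x)$. By Example
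\ref{ex:cube}, the complex of fibres is quasi-isomorphic to $X$.

For (3) we use the following observation. If $Z_*\to\cG$ is a free resolution
of a colouring of $P$, there are quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
\cS_*(P,\cG)\longleftarrow\operatorname{Tot}\cS_*(P,Z_*)\longrightarrow
H_0(P,Z_*),
\end{equation}
natural in the resolution. The first comes from the exactness of $\cS_q(P,-)$
and the second from Lemma \ref{lem:upset}.

Choose a colouring $N$ of $P$ with $H_n(P,N)\neq0$, and a free resolution
$Y_*\to N$. By \eqref{eq:zigzag}, the complex $\overline Y=H_0(P,Y_*)$ has
non-zero homology in degree $n$. Since $R$ is a field, $\overline Y$ has a
direct summand consisting of $R$ in degree $n$.

By the K\"unneth theorem, the complex $(x,z)\mapsto X(x)\otimes Y(z)$ of
colourings of $B\times P$ has homology only in degrees $0$ and $n$. Discard its
terms of degree less than $n$, lower all degrees by $n$, and call the result
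$Z$. Then $Z$ is a resolution of $\cF:=H_0(Z)$, and for each $x$ the complex
$Z(x,-)$ is a free resolution of the colouring $\cF(x,-)$ of $P$. By
\eqref{eq:zigzag}, the complex of fibres of $\cF$ is quasi-isomorphic to
$x\mapsto H_0(P,Z_*(x,-))$. This is $X\otimes\overline Y$, truncated and
regraded in the same way. The summand $R$ of $\overline Y$ contributes a copy
of $X$ lying entirely in degrees at least $n$, so $X$ is a direct summand, as
required.
\end{proof}

In particular, all bundles over $B$ have spectral sequences collapsing at $E^2$
if and only if $\dim B\leq1$.

\section{An application to Khovanov homology}\label{sec:knots}

Let $V=R[t]/(t^2)$, with $\deg1=1$ and $\deg t=-1$. It has multiplication $m$
and comultiplication $\Delta(1)=1\otimes t+t\otimes1$, $\Delta(t)=t\otimes t$,
both of which lower $\deg$ by one. Let $D$ be a link diagram with $\ell$ free
and $k$ fixed crossings. Khovanov's cube is a colouring of
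$\bB_\ell\times\bB_k$, in which a complete resolution receives one tensor
factor $V$ for each circle. The spectral sequence of \cite[\S6]{ET12} is that
of the resulting bundle over $\bB_\ell$.

The unnormalised Khovanov complex is the total complex of a bicomplex $C(D)$.
Its term in bidegree $(i,j)$ is the sum over the resolutions in which $i$ free
and $j$ fixed crossings are $1$-resolved. The horizontal differential $d_h$
raises $i$ and the vertical differential $d_v$ raises $j$. By Example
\ref{ex:cube} we may replace $\cS_*(\bB_k,-)$ by the cube complex, which does
not change $E^1$, and then $\cC_*(\bB_\ell,-)$ by the cube complex, which does
not change $E^2$. Both replacements are maps of bicomplexes. From $E^2$
onwards, the spectral sequence of \cite{ET12} is therefore that of $C(D)$, with
vertical homology taken first and $(p,q)=(\ell-i,k-j)$.

We use the coordinates $(i,j)$ from now on, so that $d^r$ has bidegree
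$(r,1-r)$. Every $d^r$ lowers the grading
\[
\delta=\deg-i-j
\]
by $2$, since $d_h$ and $d_v$ both do.

A base point on $D$ makes $C(D)$ a bicomplex of free $V$-modules. By a
\emph{kink} we mean a Reidemeister I curl whose $0$-resolution splits off a
circle. Adding one at the base point replaces $C(D)$ by
\begin{equation}\label{eq:kink}
C(D)\otimes_V(V\otimes V\xrightarrow{\,m\,}V),
\end{equation}
where the new arrow is horizontal or vertical according as the new crossing is
free or fixed. Over $V$, the second factor is the direct sum of a contractible
complex and $\ker m$, and $\ker m$ is a copy of $V$ with $\deg$ lowered by one.

\begin{theorem}\label{thm:khlength}
Let $r\geq2$. There is a diagram with $k$ fixed and $\ell$ free crossings for
which $d^r\neq0$ if and only if $r\leq\min(\ell,k+1)$. In that case there is
such a diagram of the unknot.
\end{theorem}

\begin{proof}
The bound is necessary by the bidegree of $d^r$. By \eqref{eq:kink}, adding a
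fixed or free kink keeps $C(D)$ as a direct summand. It is therefore enough to
treat $\ell=r$ and $k=r-1$.

Let $D$ be the closure of the $2$-strand braid $\sigma^r\sigma^{-(r-1)}$, a
diagram of the unknot. Declare the positive crossings free and the negative
ones fixed. The $0$-resolution of $\sigma$ is the identity braid and its
$1$-resolution is the cup-cap tangle, while for $\sigma^{-1}$ it is the other
way round. If $i\geq1$ free crossings are $1$-resolved and the others are
$0$-resolved, we obtain $i$ circles, to one of which $k$ kinks have been added.
By \eqref{eq:kink}, its homology is $V^{\otimes i}$, placed in row $j=0$, with
$\deg$ lowered by $k$. So column $i$ of $E^1$ is concentrated in row $0$ for
$i\geq1$, and the largest value of $\deg$ on it is exactly $i-k$.

As $d^1$ lowers $\deg$ and $r-1\geq1$, the elements with $\deg=r-k$ in column
$r$ are not in the image of $d^1$. Column $r$ is the last one, so $E^2$ is
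non-zero at $(r,0)$. Now $D$ is an unknot diagram with $r-1$ negative
crossings, so its unnormalised homology is concentrated in total degree
$i+j=r-1$. The term at $(r,0)$ must therefore be hit by some $d^s$ with
$s\geq2$. The source of that differential is $(r-s,s-1)$, which is zero unless
$s=r$. Hence $d^r\neq0$.
\end{proof}

For alternating diagrams the behaviour depends on the coefficients. We use the
following standard description. In a connected alternating diagram $D$, the
circles of the all-$0$ resolution bound the regions of one colour in a
checkerboard shading. They are the vertices of the Tait graph $G$, which has an
edge for each crossing, and every connected plane graph arises in this way.
Write $s(D)$ for the number of vertices. If an edge $c$ is neither a bridge nor
a loop, its resolutions $D_0$ and $D_1$ are connected alternating diagrams with
graphs $G-c$ and $G/c$. If $c$ is a bridge then $D_0$, and if $c$ is a loop
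then $D_1$, is a disjoint union of two connected alternating diagrams.

Suppose for the moment that $R=\mathbb F_2$. Following Shumakovitch
\cite[\S3]{Sh}, let $\nu$ act on each tensor power of $V$ as the sum of the
operators $\partial/\partial t$ on the factors. It commutes with $m$ and
$\Delta$, and hence with $d_h$ and $d_v$. Also $\nu^2=0$, and $\nu t+t\nu=1$
when $t$ acts at any base point. Let $\wt C(D)$ be the bicomplex $\ker\nu$,
with $\deg$ lowered by one. For every base point, multiplication gives a graded
isomorphism of bicomplexes of $V$-modules
\begin{equation}\label{eq:split}
V\otimes\wt C(D)\cong C(D).
\end{equation}
Indeed, $c=\nu(tc)+t\nu(c)$ shows that the map is onto. If $a+tb=0$ with
$a,b\in\ker\nu$, then applying $\nu$ gives $b=0$, so it is injective. Write
$\wt E^r(D)$ for the spectral sequence of $\wt C(D)$.

\begin{lemma}\label{lem:thin}
Let $R=\mathbb F_2$, and let $D$ be a connected alternating diagram with any
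set of fixed crossings. Then $\wt E^2(D)$ is concentrated in $\delta=1-s(D)$.
\end{lemma}

\begin{proof}
Put $s=s(D)$. By \eqref{eq:split}, an equivalent statement is that $E^2(D)$ is
concentrated in $\delta\in\{2-s,-s\}$. We use induction on the number of
crossings, the case of none being clear. Whether all crossings are fixed or all
are free, $E^2(D)$ is the Khovanov homology of $D$, with the same
$\delta$-grading. So we may assume that there is a free crossing $c$.

Suppose that $c$ is neither a bridge nor a loop. The complex
$(\wt E^1(D),d^1)$ is the mapping cone of a map $\wt E^1(D_0)\to\wt E^1(D_1)$,
so there is an exact sequence
\[
\wt E^2(D_1)\longrightarrow\wt E^2(D)\longrightarrow\wt E^2(D_0).
\]
The first map lowers $\delta$ by one and the second preserves it. Since
$s(D_1)=s-1$ and $s(D_0)=s$, the result follows by induction.

Otherwise one resolution of $c$ is a disjoint union $D'\sqcup D''$. Put
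$s'=s(D')$ and $s''=s(D'')$, and place base points on $D'$ and $D''$ next to
$c$. The two resolutions of $c$ have bicomplexes $C(D')\otimes C(D'')$ and
$C(D')\otimes_VC(D'')$. Applying \eqref{eq:split} at these base points gives
\[
C(D)\cong\wt C(D')\otimes\wt C(D'')\otimes\Gamma,
\]
where $\Gamma$ is the horizontal complex $m\colon V\otimes V\to V$ if $c$ is a
bridge, and $\Delta\colon V\to V\otimes V$ if $c$ is a loop. By the K\"unneth
theorem, applied twice,
\[
E^2(D)\cong\wt E^2(D')\otimes\wt E^2(D'')\otimes H(\Gamma).
\]
By induction, the product of the first two factors lies in $\delta=2-s'-s''$.
For a bridge, $s=s'+s''$ and $H(\Gamma)=\ker m$ lies in $\delta\in\{0,-2\}$.
For a loop, $s=s'+s''-1$ and $H(\Gamma)=\operatorname{coker}\Delta$ lies in
$\delta\in\{1,-1\}$. In both cases $E^2(D)$ lies in $\delta\in\{2-s,-s\}$.
\end{proof}

\begin{theorem}\label{thm:alt}
If $2=0$ in $R$, the spectral sequence collapses at $E^2$ for every alternating
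diagram and every set of fixed crossings. If $2\neq0$ in $R$, there is an
alternating knot diagram with six fixed and two free crossings for which
$d^2\neq0$.
\end{theorem}

\begin{proof}
Suppose that $2=0$. The spectral sequence is obtained from the one over
$\mathbb F_2$ by tensoring with $R$, so we may take $R=\mathbb F_2$. If $D$ is
connected, then $\wt E^2(D)$ lies in a single $\delta$-degree by Lemma
\ref{lem:thin}. Every differential lowers $\delta$, so $\wt E^r(D)$ collapses
at the second page, and by \eqref{eq:split} so does $E^r(D)$. In general,
collapse means that $E^2(D)$ and the Khovanov homology of $D$ have the same
dimension. Both dimensions are multiplicative under disjoint union, which deals
with disconnected diagrams.

Suppose that $2\neq0$. Let $D$ be the alternating diagram whose Tait graph
consists of two triangles joined by a path with two edges, and let those two
edges be the free crossings. It represents the connected sum of two trefoils.
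Let $C$ be the Khovanov complex of the trefoil diagram given by one triangle,
based at the point where the path is attached. Up to the usual signs, $C(D)$ is
\begin{equation}\label{eq:granny}
C\otimes V\otimes C\longrightarrow(C\otimes C)\oplus(C\otimes C)
\longrightarrow C\otimes_VC.
\end{equation}
The first map sends $c\otimes\lambda\otimes c'$ to
$(\lambda c\otimes c',\,c\otimes\lambda c')$, and the second is the difference
of the two quotient maps.

The standard calculation for $2$-strand torus links (\cite[\S6.2]{Kh}; see also
\cite{BN}) shows that $C$ is homotopy equivalent, over $V$, to the direct sum
of a shifted copy of $V$ and the complex
\[
K=(Va\longrightarrow Vb),\qquad da=2tb,
\]
with $a$ in degree $0$ and $b$ in degree $1$. The construction
\eqref{eq:granny} is additive in each copy of $C$, and takes $V$-linear
homotopy equivalences to maps inducing isomorphisms on $E^1$. It therefore
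suffices to find a non-zero $d^2$ with $K$ in place of $C$.

The element $z=b\otimes2t\otimes b$ is a vertical cycle, and
\[
d_hz=(2tb\otimes b,\;b\otimes2tb)=d_v(a\otimes b,\;-b\otimes a).
\]
So $z$ defines a class in $E^2$, and $d^2[z]$ is represented, up to sign, by
\[
w=a\otimes b+b\otimes a\in K\otimes_VK.
\]
Let $\varepsilon\colon K\otimes_VK\to R$ take the coefficient of $a\otimes b$
after setting $t=0$. It vanishes on vertical boundaries, as these are divisible
by $t$. Let $u\in K\otimes K$ be a vertical cycle, and let $\mu$ be the
coefficient of $a\otimes b$ in $u$ with respect to the evident $R$-basis. The
coefficient of $tb\otimes b$ in $d_vu$ is $2\mu$, so $2\mu=0$. Thus
$2\varepsilon$ also vanishes on the horizontal images of vertical cycles, and
so defines a linear form on the last column of $E^2$. Since
$2\varepsilon(w)=2\neq0$, we conclude that $d^2[z]\neq0$.
\end{proof}

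\begin{remark}
The diagrams in the proof of Theorem \ref{thm:khlength} are not alternating. We
do not know whether an alternating diagram can have $d^r\neq0$ for some
$r\geq3$ when $2\neq0$ in $R$.
\end{remark}

\end{document}
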